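\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Periodic waves of the generalized KP-I equation]
{Transverse stability and instability for periodic waves of the generalized KP-I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{transverse stability, periodic traveling waves, KP-I equation, Hill's equation}

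\begin{abstract}
We determine which periodic traveling waves $\vp(x-ct)$ of the generalized KP-I equation are transversely spectrally stable, for every polynomial nonlinearity and with no restriction on the wave. A wave of period $T$ is stable under all bounded perturbations if and only if $\vp(x)+\vp(x+T/2)$ is constant and the associated Hill operator has exactly one negative periodic eigenvalue. Every other wave has a doubly periodic growing mode. In particular, the snoidal waves of the defocusing modified KP-I equation are transversely stable, which answers a question of Hakkaev, Stanislavova and Stefanov. The stability statement holds for every smooth nonlinearity.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

A traveling wave of a one-dimensional equation also solves the two-dimensional extensions of that equation, and it may be stable in the first setting and unstable in the second. Kadomtsev and Petviashvili \cite{KP} found that this happens to the KdV soliton in the KP-I equation. For solitary waves, the criterion of Rousset and Tzvetkov \cite{RT} derives transverse instability from a simple negative eigenvalue of a self-adjoint operator. For periodic waves, the corresponding operator depends on the period of the perturbation, and it may have no negative eigenvalue, or a multiple one.

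Johnson and Zumbrun \cite{JZ} obtained an index whose sign is sufficient for the instability of a periodic wave of the generalized KP equation. It concerns perturbations with the period of the wave and long transverse wavelength, and they evaluated it for the KdV and modified KdV equations. Haragus \cite{H} proved that small KdV waves are unstable in KP-I under both periodic and non-periodic perturbations. Bhavna, Kumar and Pandey \cite{BKP} extended the small amplitude analysis to other dispersion laws. For KP-II, the cnoidal waves are spectrally stable \cite{HLP}.

Our starting point is the paper of Hakkaev, Stanislavova and Stefanov \cite{HSS}. They showed that the cnoidal waves of KP-I and the dnoidal waves of the focusing modified KP-I equation are unstable for some transverse period. The decisive inequality is checked there on graphs of explicit functions of the elliptic modulus. It fails for the snoidal waves of the defocusing equation, and they asked whether these waves are unstable. Related instability results have since been proved for Zakharov--Kuznetsov and Schr\"odinger equations with power nonlinearities \cite{N,NM}.

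Here we give a condition that is necessary and sufficient for transverse stability in KP-I, for all polynomial nonlinearities and all periodic waves. We use no explicit formulas for the waves.

\subsection{The generalized KP-I equation}
Let $f\in C^\infty(\R)$ be real valued, and consider
\begin{equation}\label{kp}
(u_t+u_{xxx}+f(u)_x)_x-u_{yy}=0.
\end{equation}
A \emph{periodic wave} is a solution $\vp(x-ct)$ with $\vp$ nonconstant and periodic. Thus
\begin{equation}\label{prof}
\vp''=a+c\vp-f(\vp)
\end{equation}
for a constant $a$. Let $T$ be the minimal period, and place a maximum of $\vp$ at $x=0$. Then $\vp$ is even and $\vp'$ vanishes exactly on $\frac T2\Z$. Put
$$
q=c-f'(\vp),\qquad \cL=-\p_x^2+q,\qquad \cA=-\p_x\cL\p_x,\qquad D=-i\p_x .
$$
We assume throughout that $f$ is not affine on the range of $\vp$. Then $q$ has a minimal period $T_0$, and $T/T_0$ is an integer.

In the moving frame, the linearization of \eqref{kp} is
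\begin{equation}\label{lin}
(v_t-\p_x\cL v)_x=v_{yy}.
\end{equation}
For $v=e^{\si t+iky}V(x)$ with real $k\ne0$, it says that $V=U'$, where $k^2U=(\cL V)'-\si V$. We arrive at the spectral problem
\begin{equation}\label{ev}
(\cA+k^2)U=\om DU,\qquad \si=i\om .
\end{equation}

\begin{definition}
An \emph{unstable mode} is a nonzero bounded solution of \eqref{ev} on $\R$ with $k\in\R\setminus\{0\}$ and $\Re\si>0$. The wave is \emph{transversely stable} if it has no unstable mode, and \emph{transversely unstable} otherwise.
\end{definition}

We say that $U$ has \emph{exponent} $\xi$ if $U(x+T_0)=e^{i\xi T_0}U(x)$. By Floquet theory, it suffices to look for unstable modes with a real exponent, and perturbations in $L^2(\R)$ give the same notion of spectral stability. A mode whose period is a multiple of $T$ gives a growing solution of \eqref{lin} on a torus.

\subsection{Main results}

\begin{theorem}[classification for polynomial nonlinearities]\label{t1}
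Let $f$ be a polynomial of degree at least two. A periodic wave is transversely stable if and only if
\begin{itemize}
\item[(i)] $\vp(x)+\vp(x+T/2)$ is constant, and
\item[(ii)] $\cL$ has exactly one negative eigenvalue on $T$-periodic functions.
\end{itemize}
Every other wave has an unstable mode whose period is a multiple of $T$.
\end{theorem}

\begin{corollary}[power nonlinearities]\label{c1}
Let $f(u)=\gamma u^d$, where $\gamma\ne0$ and $d\ge2$ is an integer. A periodic wave is transversely stable if and only if $\gamma<0$, $d$ is odd and $a=0$. In particular, for $f(u)=-u^3$ the snoidal waves are transversely stable for every value of the modulus, and all other periodic waves are transversely unstable.
\end{corollary}

Theorem \ref{t1} follows from a result for general $f$. Let $\mu_*$ be the lowest eigenvalue of $\cL$ under the antiperiodic condition $v(x+T_0)=-v(x)$.

\begin{theorem}[smooth nonlinearities]\label{t2}
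\leavevmode
\begin{itemize}
\item[(a)] If $\mu_*\ge0$, the wave is transversely stable, and $\p_x\cL V=\si V$ has no nonzero bounded solution with $\Re\si\neq0$. Moreover, on each torus $(\R/NT\Z)\times(\R/Y\Z)$, the smooth solutions of \eqref{lin} with zero mean in $x$ and zero mean in $y$ satisfy
$$
\sup_{t\in\R}\|v(t)\|_*\le C\|v(0)\|_*,\qquad
\|v\|_*^2=\|v\|_{L^2}^2+\|v_x\|_{L^2}^2+\|\p_x^{-1}v_y\|_{L^2}^2 .
$$
\item[(b)] If $\mu_*<0$, there is an unstable mode whose period is a multiple of $T$, provided that one of the following holds:
\begin{itemize}
\item[(1)] $f$ is a polynomial;
\item[(2)] $f$ fails to be real analytic at some point of $(\min\vp,\max\vp)$;
\item[(3)] the lowest $T_0$-antiperiodic eigenvalue of $\cA$ is simple. This is automatic if $T_0<T$.
\end{itemize}
\end{itemize}
\end{theorem}

For perturbations with the period of the wave, which is the setting of \cite{HSS}, we find the exact range of unstable wave numbers. Since $\cA1=0$, the lowest $T$-periodic eigenvalue of $\cA$ can be written as $-k_0^2$ with $k_0\ge0$.

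\begin{theorem}[perturbations of the same period]\label{t3}
A $T$-periodic unstable mode with wave number $k$ exists if and only if $0<|k|<k_0$, and $\si$ can then be taken real. If $\int_0^Tf'''(\vp)\vp'^4\,dx\ge0$, then $k_0>0$. In particular, $k_0>0$ for every periodic wave when $f'$ is convex.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item With $f=u^2/2$ and $f=u^3$, Theorem \ref{t3} contains Theorems 1 and 2 of \cite{HSS}. For small KdV waves, the threshold $k_0$ is in \cite{H}. The negative direction that comes from convexity of $f'$ was found by Laugesen and Pugh \cite{LP} for thin film and Cahn--Hilliard equations.
\item Theorem \ref{t2}(a) includes one-dimensional spectral stability at any amplitude. Earlier results of that type use small amplitude \cite{HK} or integrability \cite{DN}.
\item We expect that $\mu_*<0$ always implies instability. We do not prove this when $f$ is real analytic but not a polynomial, $T_0=T$, and the eigenvalue in (3) is multiple. All our results concern the linearized equation.
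\end{itemize}

\subsection{General stability and instability criteria}
The next two propositions use only that $q$ is real, smooth and periodic. We rescale $x$ so that $T_0=2\pi$, and take inner products over one period.

\begin{proposition}\label{pstab}
If $\mu_*\ge0$, then for each $\xi\in\R$ there is $\om_\xi\in\R$ such that $\cA-\om_\xi D\ge0$ on functions with exponent $\xi$.
\end{proposition}

\begin{proof}
On $H^2_{loc}$ functions with exponent $\xi$, consider the Hermitian forms
$$
\mathfrak a(U)=\int_0^{2\pi}\big(|U''|^2+q|U'|^2\big)\,dx,\qquad
\mathfrak b(U)=\dpr{DU}U=\int_0^{2\pi}\Im(\overline UU')\,dx .
$$
We first show that $\mathfrak a(U)<0$ implies $\mathfrak b(U)\ne0$.

Suppose $\mathfrak a(U)<0$. If $U'(x_1)=0$, the antiperiodic extension of $U'|_{[x_1,x_1+2\pi]}$ is in $H^1_{loc}$ and contradicts $\mu_*\ge0$. So $U'=\rho e^{i\chi}$, with $\rho>0$ periodic and $\chi(x+2\pi)=\chi(x)+\Theta$, and
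$$
\mathfrak a(U)=\int_0^{2\pi}\big(\rho'^2+\rho^2\chi'^2+q\rho^2\big)\,dx .
$$
Let $J=\int_0^{2\pi}|\chi'|\,dx$. If $J\ge\pi$, replace $\chi'$ by $\pi|\chi'|/J$. This makes $\rho e^{i\chi}$ antiperiodic and does not increase the integral, which again contradicts $\mu_*\ge0$. Hence $J<\pi$, and for $x\le s\le x+2\pi$,
$$
|\chi(s)-\chi(x)-\Theta/2|=\frac12\Big|\int_x^s\chi'-\int_s^{x+2\pi}\chi'\Big|<\frac\pi2 .
$$
Now $(e^{i\Theta}-1)U(x)=\int_x^{x+2\pi}U'(s)\,ds$. Multiplying by $e^{-i\Theta/2}\overline{U'(x)}$ and taking real parts, we get
$$
2\sin(\Theta/2)\,\Im(\overline UU')(x)=\rho(x)\int_x^{x+2\pi}\rho(s)\cos\big(\chi(s)-\chi(x)-\Theta/2\big)\,ds>0 .
$$
Thus $\Im(\overline UU')$ has a fixed sign, and $\mathfrak b(U)\neq0$.

The rest is the classical argument for Finsler's lemma. The form $\mathfrak b$ takes both signs. Given $U_\pm$ with $\mathfrak b(U_\pm)=\pm1$, multiply $U_-$ by a unimodular constant so that $\Re\mathfrak b(U_+,U_-)=0$ and $\Re\mathfrak a(U_+,U_-)\le0$. Then $\mathfrak b(U_++U_-)=0$, so $0\le\mathfrak a(U_++U_-)\le\mathfrak a(U_+)+\mathfrak a(U_-)$. Therefore $\om_\xi=\inf\{\mathfrak a(U):\mathfrak b(U)=1\}$ is finite and $\mathfrak a-\om_\xi\mathfrak b\ge0$.
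\end{proof}

For the converse we let all parameters be complex. Let $\Sigma$ be the set of $(\om,K,\xi)\in\C^3$ for which
\begin{equation}\label{ode}
(\cA-\om D+K)U=0
\end{equation}
has two independent solutions with exponent $\xi$. This is a rank condition on the monodromy matrix, so $\Sigma$ is a closed analytic set.

\begin{proposition}\label{pinst}
Let $\mu_*<0$. If the lowest antiperiodic eigenvalue of $\cA$ is simple, or if $\Sigma$ is discrete, then there is an unstable mode with rational exponent.
\end{proposition}

\begin{proof}
For $0<\xi<1$ and $\om\in\R$, let $e_\xi(\om)$ be the lowest eigenvalue of $\cA-\om D$ with exponent $\xi$. It is jointly continuous, and concave in $\om$. The test functions $e^{i\xi x}$ and $e^{i(\xi-1)x}$ give $e_\xi(\om)\le C-\min(\xi,1-\xi)|\om|$. Hence $e_\xi$ attains a maximum $-K(\xi)$ at some $\om(\xi)$, where $K(\xi)$ is continuous and $\om(\xi)$ is locally bounded.

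Complex conjugation shows that $e_{1/2}$ is even, so we may take $\om(1/2)=0$. Since $D$ is invertible on antiperiodic functions, $\mu_*<0$ gives $K(1/2)>0$. Under either hypothesis there is thus a rational $\xi$ such that $K(\xi)>0$ and the eigenvalue $e_\xi(\om(\xi))$ is simple. In the first case take $\xi=1/2$. In the second, use that $\Sigma$ contains only finitely many of the points $(\om(\xi),K(\xi),\xi)$ with $\xi$ near $1/2$.

This simple eigenvalue extends holomorphically to $\om$ near $\om(\xi)$. It is not constant, because $D^{-1}(\cA+K)=D^3+qD+KD^{-1}$ has discrete spectrum. By the open mapping theorem, it takes the value $-K(\xi)+\varepsilon$ for small $\varepsilon>0$. This exceeds its maximum on the real axis, so the value is taken at a pair of nonreal conjugate points $\om$. One of them gives an unstable mode with $k^2=K(\xi)-\varepsilon$.
\end{proof}

The main task is to show that $\Sigma$ is discrete. In Section \ref{s2} we find a complex singularity of $q$ for polynomial $f$. In Section \ref{s3} we show that a curve in $\Sigma$ would rule out such a singularity. Section \ref{s4} contains the proofs of the theorems, and Section \ref{s5} the proof of Corollary \ref{c1}.

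\section{Periodic traveling waves in the complex plane}\label{s2}

We say that a real analytic function $q$ has a \emph{mild singularity} if, after analytic continuation along some path, it has near a point $x_0\in\C$ the form
\begin{equation}\label{mild}
q(x)=(x-x_0)^{-2}g\big((x-x_0)^{1/N}\big),\qquad \alpha:=g(0)\in(0,6],
\end{equation}
where $N$ is a positive integer and $g$ is holomorphic near $0$. The rescaling $q\mapsto\lambda^2q(\lambda\,\cdot)$ preserves this property.

\begin{proposition}\label{ppoly}
Let $f$ be a polynomial of degree $d\ge2$. Then $T/T_0\in\{1,2\}$. If $d\ge3$, then $q$ has a mild singularity.
\end{proposition}

\begin{proof}
By \eqref{prof}, $\vp'^2=W(\vp)$ with $W$ a polynomial of degree $d+1$. Continue $x=\int d\vp/\sqrt{W(\vp)}$ along a path to $\vp=\infty$ that avoids the zeros of $W$. The integral converges to some $x_0$, and $X=x-x_0$ equals $\vp^{-(d-1)/2}$ times a holomorphic function of $1/\vp$ that is nonzero at $0$. Inverting, we obtain
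$$
\vp=X^{-\beta}h(X^\beta),\qquad \beta=\frac2{d-1},
$$
with $h$ holomorphic and $h(0)\ne0$. Hence $q=\vp'''/\vp'$ has an expansion as in \eqref{mild}, with $N=d-1$ and $\alpha=(\beta+1)(\beta+2)$. For $d\ge3$ we have $\alpha\le6$.

Suppose that $T/T_0\ge3$, and let $\psi=\vp(\cdot+T_0)$. Then $f'(\psi)=f'(\vp)$ and $\cL\psi'=0$. Since $\psi'(0)\neq0=\vp'(0)$, the solutions $\psi'$ and $\vp'$ are independent. Both continue along the above path. Near $x_0$, a second solution is $\vp'\int_{x_0}^x(\vp')^{-2}=O(X^{\beta+2})$. Therefore
$$
\psi=c_1\vp+c_2+\epsilon,\qquad \epsilon=O(X^{\beta+3}),\quad \epsilon\not\equiv0 .
$$
It follows that $f'(\vp)-f'(c_1\vp+c_2)=O(\vp^{d-2}\epsilon)\to0$ as $X\to0$. So the polynomial $f'(u)-f'(c_1u+c_2)$ is zero, and in particular $c_1\ne0$. But then
$$
0=f'(\psi)-f'(c_1\vp+c_2)=\epsilon\,f''(c_1\vp+c_2)(1+o(1)),
$$
which forces $\epsilon\equiv0$, a contradiction.
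\end{proof}

\section{Spectral properties of the operators $\cL$, $H$ and $\cA$}\label{s3}

We use standard Floquet theory for Hill's equation, as in \cite{MW,MO}.

\subsection{The operator $\cL$}

\begin{lemma}\label{lL}
If $T_0=T$, then $\mu_*<0$. If $T_0=T/2$, then condition {\rm(i)} of Theorem \ref{t1} holds, $\cL$ has at most one negative $T_0$-antiperiodic eigenvalue, and $\mu_*\ge0$ is equivalent to condition {\rm(ii)}.
\end{lemma}

\begin{proof}
Let $\lambda_0<\lambda_1\le\lambda_2<\dots$ be the $T$-periodic eigenvalues. Since $\cL\vp'=0$ and $\vp'$ has two zeros per period, $0\in\{\lambda_1,\lambda_2\}$. The first $T$-antiperiodic eigenvalue lies strictly below $\lambda_1$, which proves the first claim. If $T_0=T/2$, then $\lambda_1,\lambda_2$ are the first two $T_0$-antiperiodic eigenvalues. So $\vp'(x+T/2)=-\vp'(x)$, $\lambda_2\ge0$ and $\mu_*=\lambda_1$.
\end{proof}

\subsection{The operator $H$}
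In the rest of this section, $q$ is any real, even, smooth, nonconstant function of minimal period $2\pi$. The behavior of $\Sigma$ at infinity is governed by a second Hill operator,
$$
H=D^2+\tfrac16q .
$$
Let $\Delta$ be its discriminant, so that $Hw=\nu w$ has a nonzero solution with exponent $\theta$ exactly when $\Delta(\nu)=2\cos2\pi\theta$. The $n$th gap of $H$ lies within $\|q\|_\infty/6$ of $n^2/4$. Let $\cN\subset\R$ be the discrete set of closed gaps. These are the points with two independent solutions of the same exponent, and also the points where $\Delta=\pm2$ and $\Delta'=0$. We need two classical results.
\begin{itemize}
\item (Borg \cite{Bo}, Hochstadt \cite{Ho}.) If every gap whose index is not divisible by $m$ is closed, then $q$ has period $2\pi/m$. For even potentials this also follows from \cite{GT}, where the signed gap lengths are shown to be global coordinates.
\item (Its and Matveev \cite{IM}.) If only finitely many gaps are open, then $q/6=C-2(\log\Psi)''$ for an entire function $\Psi$ and a constant $C$.
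\end{itemize}

\begin{lemma}\label{lB}
The set $\cB=\{(\nu,\theta)\in\C^2:\Delta(\nu)=2\cos2\pi\theta,\ \nu\notin\cN\}$ is a smooth connected curve.
\end{lemma}

\begin{proof}
A singular point would have $\Delta'=0$ and $\Delta=\pm2$, so $\cB$ is smooth. Let $\kappa$ be the quasimomentum. It is continuous for $\Im\nu\ge0$, satisfies $\Delta=2\cos2\pi\kappa$, and equals $0$ at the bottom of the spectrum and $j/2$ at the ends of the $j$th gap. Over $\Im\nu>0$, the curve consists of the graphs of $\pm\kappa+l$, $l\in\Z$. Every component of $\cB$ contains one of them, since the projection to $\nu$ is a covering away from the zeros of $\Delta^2-4$.

The closures of the graphs of $\kappa+l$ and $-\kappa+l$ meet in $\cB$ over the bottom of the spectrum. If the $j$th gap is open, those of $\kappa+l$ and $-\kappa+l+j$ meet in $\cB$ over its ends. By the Borg--Hochstadt theorem and the minimality of the period, the indices of the open gaps generate $\Z$. So all the graphs lie in one component.
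\end{proof}

\subsection{Double Floquet multipliers of $\cA-\om D+K$}

\begin{proposition}\label{prig}
If $\Sigma$ is not discrete, then $q$ is real analytic and has no mild singularity.
\end{proposition}

We follow a curve in $\Sigma$ to infinity, a method familiar from the study of complex Bloch varieties \cite{KT}. There will be two possibilities. Either $H$ has finitely many open gaps, or the high frequency expansion of the solutions converges along a branch of $\Sigma$.

We use repeatedly the following consequence of the proper mapping theorem and of the finiteness of compact analytic sets in $\C^3$ (see \cite{Ch}).

\begin{itemize}
\item[(F)] Let $X$ be a nonempty analytic subset of an open set in $\C^3$, without isolated points. If a holomorphic function maps $X$ properly into a connected open set $\Omega\subset\C$, then $X$ is a curve and the map is onto $\Omega$.
\end{itemize}

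\begin{proof}[Proof of Proposition \ref{prig}]
Let $E$ be $\Sigma$ with its isolated points removed. It is a nonempty analytic set without isolated points, invariant under $\xi\mapsto\xi+1$.

\step{Step 1. Resonant frequencies.}
Put $P(\eta)=\eta^4-\om\eta+K$, $\Lambda(\eta)=P(\eta)/\eta^2$ and $Q=2\|q\|_\infty$. Call $\eta\in\xi+\Z$ \emph{resonant} if $|P(\eta)|\le Q|\eta|^2$. Let $U$ solve \eqref{ode} with exponent $\xi$, and write $v=DU=\sum_\eta v_\eta e^{i\eta x}$, $\|v\|^2=\sum|v_\eta|^2$. Then $v$ has no component at frequency zero, and
\begin{equation}\label{four}
\Lambda(\eta)v_\eta+(qv)_\eta=0\quad(\eta\ne0),\qquad
\sum_{\eta\ne0}|\Lambda(\eta)v_\eta|^2\le\|q\|_\infty^2\|v\|^2 .
\end{equation}
So the nonresonant part of $v$ has norm at most $\|v\|/2$. If all resonant coefficients of $U$ vanish, then $v=0$. In that case $U=0$, because a nonzero constant solution forces $K=0$, and then $0$ is resonant. Hence \emph{each point of $\Sigma$ has at least two resonant frequencies.}

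If $z\pm n/2$ are resonant, where $n\ge1$ is an integer, solving for $\om$ and $K$ gives
\begin{equation}\label{two}
\begin{split}
\om&=4z^3+n^2z+O\big((|z|+n)^2/n\big),\\
K&=(z^2-n^2/4)(3z^2+n^2/4)+O\big((|z|+n)^3/n\big).
\end{split}
\end{equation}
In this step all constants depend only on $q$.

Suppose there is a third resonant frequency. Write the three as $\eta_0+t\pm n/2$ and $\eta_0-2t$, with $t\in\R$, and put
$$
y_n(t)=\sqrt{t^2/2+n^2/24}.
$$
Their diameter $G\geq n$ is comparable to $y_n(t)$. The second divided difference of $P$ at these points equals $6(\eta_0^2+y_n(t)^2)$. In Lagrange's formula for it, each denominator has modulus at least $G/2$. Thus
$$
|\eta_0^2+y_n(t)^2|\le C(|\eta_0|^2+G^2)/G .
$$
For large $n$ this gives first $\eta_0=O(G)$, and then $\eta_0=\pm iy_n(t)+O(1)$. So $z=t\pm iy_n(t)+O(1)$. As $|y_n'|\le1$, there are $C_0$ and $n_0$ with the following property. \emph{If $n\ge n_0$, if $z\pm n/2$ are resonant, and if $z$ belongs to
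$$
\Omega_n=\big\{z\in\C:\ \big||\Im z|-y_n(\Re z)\big|>C_0\big\},
$$
then no other frequency is resonant.} We take $n_0>\sqrt{24}\,C_0$. Then $\Omega_n$ has three components, all unbounded. They lie above, between and below the branches of the hyperbola $|\Im z|=y_n(\Re z)$.

\step{Step 2. The Hill limit.}
Introduce variables $(p,\nu,\theta)$, with $p\ne0$, by
$$
\om=4p^3,\qquad K=3p^4-6p^2\nu,\qquad \xi=p+\theta .
$$
This map is locally biholomorphic. Let $\tilde E$ be the preimage of $E$. We have
\begin{equation}\label{Ptau}
P(p+\tau)=6p^2(\tau^2-\nu)+4p\tau^3+\tau^4=\tau^2(\tau-b_+p)(\tau-b_-p)-6p^2\nu,
\end{equation}
where $b_\pm=-2\pm i\sqrt2$. Let $p\to\infty$ with $\nu,\theta$ bounded, and fix $M$. By \eqref{Ptau}, if $\tau\in\theta+\Z$ and $|P(p+\tau)|\le M|p+\tau|^2$, then
\begin{equation}\label{near}
\tau=O(1)\qquad\text{or}\qquad \tau=bp+O(1/|p|)\ \text{ with }b\in\{b_+,b_-\}.
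\end{equation}
In the second case we call the frequency $p+\tau$ \emph{far}. It requires $\Im(bp)=O(1)$. Since $b_+/b_-\notin\R$, there is at most one far frequency.

Consider a sequence in $\tilde E$ with
\begin{equation}\label{seq}
p_\ell\to\infty,\qquad(\nu_\ell,\theta_\ell)\to(\nu,\theta).
\end{equation}
From now on $v_j$, $j\in\Z$, denotes the coefficient of $v$ at the frequency $p+\theta+j$. For fixed $j$ we have $\Lambda(p_\ell+\theta_\ell+j)\to6((\theta+j)^2-\nu)$. So by \eqref{four}, any weak $\ell^2$ limit of coefficient sequences of solutions gives a solution $w=\sum v_je^{i(\theta+j)x}$ of $Hw=\nu w$.

Since $K\ne0$, the map $U\mapsto v$ is injective, and we have at least a two-dimensional space of solutions $v$. Choose a unit vector in it whose coefficient at the far resonant frequency, if there is one, is zero. By Step 1 and \eqref{near}, at least $3/4$ of $\|v\|^2$ lies on a fixed finite set of indices, so its weak limits are nonzero. If there is no far resonant frequency, this applies to every unit vector, and we get two independent limits. We have shown:
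\begin{itemize}
\item[(H)] For every sequence \eqref{seq}, $\Delta(\nu)=2\cos2\pi\theta$. If infinitely many of its terms have no far resonant frequency, then $\nu\in\cN$.
\end{itemize}

Such sequences arise as follows. Fix $n\geq1$, and take points of $E$ at which $z\pm n/2$ are resonant, with $z\to\infty$. By \eqref{two} we can choose $p=z+O(1/n)+o(1)$, and we put $\theta=z+n/2-p$. Resonance of $p+\theta$ and \eqref{Ptau} give $|\theta^2-\nu|\le Q/6+o(1)$. So a subsequence satisfies \eqref{seq}, and its limit obeys
\begin{equation}\label{nun}
|\nu-n^2/4|\le C,\qquad C\text{ independent of }n .
\end{equation}

\step{Step 3. Active integers.}
For $n\ge n_0$, let $E_n$ be the set of $(\om,K,z+n/2)\in E$ such that $z\in\Omega_n$ and $z\pm n/2$ are resonant. Call $n$ \emph{active} if $E_n\ne\emptyset$.

The set $E_n$ is closed in $E\cap\{z\in\Omega_n\}$. It is also open there. Indeed, at a point of $E_n$ all other frequencies are nonresonant. This persists nearby, so $z\pm n/2$ stay resonant at nearby points of $E$, by Step 1. By \eqref{two}, the map $z:E_n\to\Omega_n$ is proper. So by (F), \emph{if $n$ is active, then $E_n$ covers a component of $\Omega_n$.}

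Let $z\to\infty$ in that component. No far frequency is resonant, so (H) and \eqref{nun} give a closed gap within $C$ of $n^2/4$. Thus \emph{if $n$ is active and large, the $n$th gap of $H$ is closed.}

\step{Step 4. Propagation along $\cB$.}
Suppose a sequence \eqref{seq} has $\nu\notin\cN$. By (H), after passing to a subsequence, there are $b\in\{b_\pm\}$ and integers $N_\ell$ such that $bp_\ell-N_\ell$ is bounded. We claim that \emph{for any such integers, $|N_\ell|$ is active for infinitely many $\ell$.}

Let $X_\ell$ be the set $\tilde E$ written in the coordinates $(\zeta,\nu,\theta)$, where $\zeta=bp-N_\ell$. By (H) and \eqref{near}, each accumulation point of the sets $X_\ell$ with $\nu\notin\cN$ satisfies $(\nu,\theta)\in\cB$ and $\zeta-\theta\in\Z$. Identify $\cB$ with the sheet $\zeta=\theta$. Passing to a subsequence and shifting $\theta$ by an integer, we may assume that
$$
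\cB_0=\{B\in\cB:\operatorname{dist}(B,X_\ell)\to0\}
$$
is nonempty. This set is closed. To see that it is open, take a small coordinate polydisc about one of its points, in which $\cB$ is the first coordinate axis. For large $\ell$, the part of $X_\ell$ in the polydisc is nonempty and lies within $o(1)$ of the axis. It therefore projects properly to the axis, and the projection is onto by (F). Lemma \ref{lB} now gives $\cB_0=\cB$.

Next we choose a suitable point of $\cB$. We have $b_\pm/(1+b_\pm)=(4\pm i\sqrt2)/3$. For a large $A>C_0$ put
\begin{equation}\label{thA}
\theta_A=\frac{iAb}{1+b},\qquad\text{so that}\quad\Im\theta_A=\frac{4A}3 .
\end{equation}
On periodic functions, $(D+\theta_A)^2$ is a normal operator, and its eigenvalue $\theta_A^2$ is at distance at least $8A/3$ from the others. So $(D+\theta_A)^2+q/6$ has an eigenvalue $\nu_A$ with $|\nu_A-\theta_A^2|\le\|q\|_\infty/6$. As $\theta_A$ is not real, $(\nu_A,\theta_A)\in\cB$. For large $A$ we also have $6|(\theta_A+j)^2-\nu_A|>Q$ for all integers $j\neq0$.

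Take points of $X_\ell$ converging to $(\theta_A,\nu_A,\theta_A)$. By \eqref{near}, only $p+\theta$ and $p+\theta+N_\ell$ can be resonant, so both are. Their midpoint is
$$
z=N_\ell\Big(\frac1b+\frac12\Big)+iA+o(1).
$$
The point $N(1/b_\pm+1/2)=N(1\mp i\sqrt2)/6$ lies on the hyperbola $|\Im z|=y_{|N|}(\Re z)$. Hence $z\in\Omega_{|N_\ell|}$ for large $\ell$, which proves the claim.

\step{Step 5. The case of infinitely many active integers.}
We show that in this case all large integers are active. If not, there are active $n_\ell\to\infty$ with $n_\ell+1$ inactive. Let $A=C_0+1$. The component covered by $E_{n_\ell}$ contains a point $z_\ell=n_\ell(1/b+1/2)\pm iA$, and we may assume that $b$ and the sign do not depend on $\ell$. Take a point of $E_{n_\ell}$ above $z_\ell$.

By \eqref{two} and $b^2+4b+6=0$, we have $\om=4(n_\ell/b)^3+O(n_\ell^2)$. So we can choose $p_\ell=n_\ell/b+O(1)$. Then $\theta_\ell=z_\ell-n_\ell/2-p_\ell$ is bounded, and so is $\nu_\ell$, because $p_\ell+\theta_\ell$ is resonant. The other resonant frequency is far, so
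$$
(1+b)\theta_\ell\mp iAb=\theta_\ell+n_\ell-bp_\ell\to0 .
$$
By \eqref{thA}, the limit of $\theta_\ell$ is not real. By (H), no limit point of $\nu_\ell$ is in $\cN$. Step 4, with $N_\ell=n_\ell+1$, gives a contradiction.

By Step 3, $H$ now has only finitely many open gaps. The Its--Matveev formula shows that $q$ is meromorphic in $\C$, and that its leading coefficient at each pole is a positive multiple of $12$. So the proposition holds in this case.

\step{Step 6. The case of finitely many active integers: a branch at infinity.}
Let $n_1\ge n_0$ exceed every active integer. At each point of $E$ choose a resonant pair $z\pm n/2$. If $n\ge n_1$, then $z\notin\Omega_n$, so $z=t+is+O(1)$ with $t,s$ real and $|s|=y_n(t)$. Substituting $n^2/4=6s^2-3t^2$ in \eqref{two}, we find
$$
\Re K=-21s^4+O(|s|^3),\qquad \om=O(|s|^3),\qquad \Im\xi=O(|s|).
$$
Suppose that $z$ were bounded at the points with $n<n_1$. Then $K$ would map $E/\Z\subset\C^2\times(\C\setminus\{0\})$ properly into $\C$, with $\Re K$ bounded above. This contradicts (F). So there are points with $n$ fixed and $z\to\infty$, and Step 2 gives a sequence \eqref{seq}. Call its limit $(\nu_*,\theta_*)$.

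By Step 4 and (H), the limit of every sequence \eqref{seq} lies in the discrete set $\cN\times\frac12\Z$. Take a closed ball $B$ about $(\nu_*,\theta_*)$ that contains no other point of this set. Then $(\nu,\theta)\to(\nu_*,\theta_*)$ as $p\to\infty$ in $\tilde E\cap\{(\nu,\theta)\in B\}$. By (F), this set is a curve over $\{|p|>R\}$ for large $R$. In the coordinates $(1/p,\nu,\theta)$, it extends analytically through the point $(0,\nu_*,\theta_*)$ by the Remmert--Stein theorem \cite{Ch}. A Puiseux parametrization of one branch gives an integer $r\ge1$ and functions $\nu(t),\theta(t)$, holomorphic near $0\in\C$, such that
$$
(t^{-r},\nu(t),\theta(t))\in\tilde E\quad(t\ne0),\qquad \nu(0)=\nu_*,\quad\theta(0)=\theta_* .
$$

\step{Step 7. The solutions along the branch are holomorphic at $t=0$.}
The solutions of \eqref{ode} with exponent $\xi(t)$ form the kernel of a holomorphic $4\times4$ matrix on a punctured disc. Off a discrete set, these kernels form a holomorphic bundle of rank at least two. As the base has dimension one, it extends to a subbundle $\mathcal E$ over the whole punctured disc, whose fibers still consist of such solutions.

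Choose $j_1,j_2$ so that the coefficients at $\theta_*+j_1$ and $\theta_*+j_2$ are coordinates on the two-dimensional space of solutions of $Hw=\nu_*w$. We claim that for small $t\neq0$,
\begin{equation}\label{bd}
\|v\|\le C(|v_{j_1}|+|v_{j_2}|)\qquad\text{for all }U\in\mathcal E_t,\quad v=DU .
\end{equation}

Otherwise there are unit vectors $v$, along a sequence $t\to0$, with $v_{j_1},v_{j_2}\to0$. By Step 2 they converge weakly to zero. By \eqref{four} and \eqref{near}, with $M$ arbitrarily large, there is then a far resonant frequency, of index $j_0$ say, and
\begin{equation}\label{conc}
|v_{j_0}|\to1,\qquad\sum_{j\ne j_0}|v_j|^2\to0 .
\end{equation}
Extend each $v$ to a local holomorphic section of $\mathcal E$. Let a dot denote $d/dp$ along the branch, and put $\Lambda_j=\Lambda(p+\theta+j)$. Since $\Im(bp)=O(1)$, we have $|\Im p|\ge c_0|p|$ with $c_0>0$. In particular no frequency is zero, and $\Lambda_jv_j+\sum_l\hat q_{j-l}v_l=0$ for all $j$. This system is symmetric, because $q$ is even, and $v_j,\dot v_j$ decay rapidly in $j$. Differentiating it, multiplying by $v_j$ and summing, we obtain
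\begin{equation}\label{fh}
\sum_j\dot\Lambda_jv_j^2=0 .
\end{equation}

With $\tau=\theta+j$, formula \eqref{Ptau} reads
$$
\Lambda_j=F(p,\tau)-\frac{6p^2\nu}{(p+\tau)^2},\qquad F(p,\tau)=\frac{\tau^2(\tau-b_+p)(\tau-b_-p)}{(p+\tau)^2}.
$$
Here $F$ is homogeneous of degree two, $|p+\tau|$ is comparable to $|p|+|\tau|$, and $\dot\nu,\dot\theta\to0$. So, uniformly in $j$,
$$
\dot\Lambda_j=\p_pF(p,\tau)+o(|p|+|\tau|),\qquad
|\dot\Lambda_j|\le C(|p|+|\tau|)\le C'(|p|+|\Lambda_j|).
$$
By \eqref{four} and \eqref{conc}, the terms with $j\ne j_0$ contribute $o(|p|)$ to \eqref{fh}. On the other hand, $\dot\Lambda_{j_0}=p\,\p_pF(1,b)+o(|p|)$ and $\p_pF(1,b)\ne0$. This contradicts \eqref{fh} and proves \eqref{bd}.

Thus $\mathcal E$ has rank two. For each prescribed constant value of $(v_{j_1},v_{j_2})$ we get a holomorphic section whose coefficients are bounded in $\ell^2$, and hence holomorphic at $t=0$. So $\tilde v=e^{-ipx}v$ is holomorphic at $t=0$ with values in $L^2_{loc}(\R)$, and $\tilde v(\cdot,0)$ can be any solution of $Hw=\nu_*w$. By \eqref{ode},
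$$
w:=pe^{-ipx}U=\frac{4\tilde v-(1+t^rD)^3\tilde v-t^{2r}(1+t^rD)(q\tilde v)}{3-6t^{2r}\nu(t)} .
$$
Hence $w$ is holomorphic at $t=0$ as a distribution in $x$, and $w(\cdot,0)=\tilde v(\cdot,0)$. It is smooth in $x$ for $t\ne0$, so by Cauchy's formula it is holomorphic at $t=0$ with values in $C^\infty(\R)$. By \eqref{Ptau}, it solves
\begin{equation}\label{weq}
6(H-\nu(t))w+t^rSw+t^{2r}\cA w=0,\qquad S=4D^3+Dq+qD .
\end{equation}
Write $w=\sum_{j\ge0}w_j(x)t^j$, where $w_0$ is an arbitrary solution of $Hw_0=\nu_*w_0$.

\step{Step 8. Conclusion.}
We first prove analyticity. Let $\mathcal X$ be the Banach space of bounded holomorphic functions on a small disc $|t|<\varepsilon$. The operator $(\mathsf Bg)(t)=(g(t)-g(0))/t$ is bounded on $\mathcal X$. Applying $\mathsf B^{2r}$ to \eqref{weq} gives
$$
\cA w=-\mathsf B^rSw-6\mathsf B^{2r}\big((H-\nu)w\big).
$$
Given $x_1\in\R$, choose $w_0$ with $w_0(x_1)\ne0$. Near $x_1$ we have $q=6\nu_*+6w_0''/w_0$, so $q$ and $q'$ are rational functions of $w_0,\dots,w_0'''$. Substituting them, we obtain an autonomous equation $w''''=\mathcal F(w,w',w'',w''')$ in $\mathcal X$ with $\mathcal F$ holomorphic. Its solutions are analytic in $x$. Hence $w_0$ and $q$ are analytic near $x_1$.

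Finally, suppose that \eqref{mild} holds, and let $X=x-x_0\to0$ along a ray. For $t\ne0$, the function $w$ continues along the same path as $q$, since it solves a linear equation. At $x_0$, equation \eqref{ode} has a regular singular point in the variable $X^{1/N}$. Its exponents in $X$ are the roots of
$$
s(s-3)\big((s-1)(s-2)-\alpha\big)=0 .
$$
They are real and at least $-1$, because $0<\alpha\le6$. So for every $\delta>0$ we have $\p_x^lw=O(|X|^{-1-l-\delta})$ for $0\le l\le3$, uniformly on a small circle $|t|=\varepsilon$. By Cauchy's formula, each $w_j$ continues along the path and obeys the same bounds. The coefficient of $t^r$ in \eqref{weq} expresses $Sw_0$ as a linear combination of $Hw_r$ and $w_0,\dots,w_r$. Therefore
\begin{equation}\label{up}
Sw_0=O(|X|^{-3-\delta})\qquad\text{for every }\delta>0 .
\end{equation}
Now take for $w_0$ a Frobenius solution $w_0\sim X^s$ of $Hw_0=\nu_*w_0$, where $s$ is the negative root of $6s(s-1)=\alpha$. Then
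$$
Sw_0=i(4w_0'''-2qw_0'-q'w_0)\sim4i\,s(s-1)(1-2s)X^{s-3}.
$$
The coefficient is nonzero, so this contradicts \eqref{up} for $\delta<-s$.
\end{proof}

\section{Proofs of Theorems \ref{t1}--\ref{t3}}\label{s4}

If $U$ solves \eqref{ev} with a unimodular Floquet multiplier and $\om\notin\R$, then pairing with $U$ over a period gives
\begin{equation}\label{zero}
\dpr{DU}U=0,\qquad\dpr{(\cA+k^2)U}U=0 .
\end{equation}

\subsection{Proof of Theorem \ref{t3}}
We work with $T$-periodic functions. If $|k|\ge k_0$, then $\cA+k^2\ge0$. An unstable mode would satisfy $(\cA+k^2)U=0$ by \eqref{zero}. Then $DU=0$ by \eqref{ev}, and so $k^2U=0$, which is impossible.

Let $0<|k|<k_0$. The function $\vp'$ has no zero in $(0,T/2)$, so it is the Dirichlet ground state of $\cL$ there. Hence $\cA\ge0$ on even functions, and $-k_0^2$ has an odd eigenfunction. On odd functions, the operator $G=-\p_x(\cA+k^2)^{-1}\p_x$ is well defined and bounded, and $\dpr{GU}U>0$ for $U\ne0$.

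The lowest eigenvalue of $\cA+k^2+\si^2G$ on odd functions is continuous in $\si\geq0$ and negative at $\si=0$. It is positive for large $\si$. Otherwise the normalized eigenfunctions would be bounded in $H^2$ as $\si\to\infty$, and an $L^2$ limit point would be a unit vector with $\dpr{GU}U=0$. So for some $\si>0$ there is an odd $U_o\neq0$ in the kernel. Then $U=U_o-\si(\cA+k^2)^{-1}U_o'$ solves $(\cA+k^2)U=-\si U'$, which is \eqref{ev}.

Finally, differentiating $\cL\vp'=0$ gives $\cL\vp''=f''(\vp)\vp'^2$. Hence, as in \cite{LP},
$$
\dpr{\cA\vp'}{\vp'}=\int_0^Tf''(\vp)\vp'^2\vp''\,dx=-\frac13\int_0^Tf'''(\vp)\vp'^4\,dx .
$$
If this is nonpositive and $k_0=0$, then $\cA\vp'=0$. So $f''(\vp)\vp'^2$ is constant, and the constant is zero since $\vp'(0)=0$. Then $f$ is affine on the range of $\vp$, which we have excluded. \qed

\subsection{Proof of Theorem \ref{t2}}
(a) Let $U$ solve \eqref{ev} with real exponent $\xi$, with $k\in\R$ and $\om\notin\R$. By \eqref{zero},
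$$
\dpr{(\cA-\om_\xi D)U}U+k^2\|U\|^2=0,
$$
where $\om_\xi$ is given by Proposition \ref{pstab}. For $k\ne0$ this forces $U=0$. For $k=0$ it gives $\cA U=\om_\xi DU$, and hence $DU=0$. The latter case covers $\p_x\cL V=\si V$, on taking $U=\cL V/\si$, so that $V=U'$.

On a torus, decompose $v$ into orthogonal pieces $e^{iky}\p_xU(t,x)$. Here $|k|\ge2\pi/Y$, the function $U$ has mean zero, and its exponent $\xi$ takes finitely many values. Each piece solves $-U_{xt}=(\cA+k^2)U$, which conserves both $\dpr{(\cA+k^2)U}U$ and $\dpr{DU}U$. The conserved quantity
$$
\dpr{(\cA-\om_\xi D)U}U+k^2\|U\|^2
$$
is at least $k^2\|U\|^2$, and also at least $\frac12\|U''\|^2-C\|U\|^2$. So it is equivalent to $\|U''\|^2+\|U'\|^2+k^2\|U\|^2$, uniformly over the pieces. Summing gives the bound.

(b) In case (3), apply Proposition \ref{pinst}. To see that (3) holds when $T_0<T$, recall that $0\in\{\lambda_1,\lambda_2\}$, in the notation of Lemma \ref{lL}. If $T/T_0\ge3$, then $\lambda_1=\lambda_2$ lies inside the first band of the $T_0$-periodic operator $\cL$, so $\mu_*>0$ and (b) does not apply. If $T_0=T/2$, then $\cL$ has exactly one negative antiperiodic eigenvalue by Lemma \ref{lL}, and so does $\cA=D\cL D$.

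In case (2), $q$ is not real analytic. Otherwise $\vp$ would be analytic, since $\cL\vp'=0$, and so would $f'=c-q\circ\vp^{-1}$ on $(\min\vp,\max\vp)$. In case (1) with degree at least three, $q$ has a mild singularity by Proposition \ref{ppoly}. In both situations $\Sigma$ is discrete by Proposition \ref{prig}, and Proposition \ref{pinst} applies. For quadratic $f$, Theorem \ref{t3} gives a $T$-periodic unstable mode. \qed

\subsection{Proof of Theorem \ref{t1}}
By Theorem \ref{t2}, it suffices to show that $\mu_*\ge0$ is equivalent to (i) and (ii). By Proposition \ref{ppoly}, $T_0$ is $T$ or $T/2$. If $\mu_*\ge0$, Lemma \ref{lL} gives $T_0=T/2$, together with (i) and (ii). Conversely, (i) implies that $q=\vp'''/\vp'$ has period $T/2$. Then $T_0=T/2$, and (ii) gives $\mu_*\ge0$ by Lemma \ref{lL}. \qed

\section{Power nonlinearities and the defocusing modified KdV equation}\label{s5}

\begin{proof}[Proof of Corollary \ref{c1}]
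Suppose the wave is stable, and let $C$ be the constant in (i). Since $q$ has period $T/2$, we have $(C-u)^{d-1}=u^{d-1}$ on the range of $\vp$. So $d$ is odd and $C=0$. Then $\vp(x+T/2)=-\vp(x)$, and \eqref{prof} gives $a=0$. If $\gamma>0$, then $f'''\ge0$ and Theorem \ref{t3} gives instability. Hence $\gamma<0$.

Conversely, let $\gamma<0$, $d$ odd and $a=0$, so that $\vp''=c\vp+|\gamma|\vp^d$. Periodic orbits exist only for $c<0$, and they surround the origin, which is the only center. By symmetry, $\vp(x+T/2)=-\vp(x)$ and $\vp>0$ on $(-T/4,T/4)$. In particular $T_0=T/2$, by Proposition \ref{ppoly}.

Split a $T/2$-antiperiodic function into its odd and even parts. The odd part vanishes at $0$ and $T/2$. The form of $\cL$ is nonnegative on it, because $\vp'$ is the Dirichlet ground state on $(0,T/2)$. The even part vanishes at $\pm T/4$. On $(-T/4,T/4)$, the function $\vp$ is the Dirichlet ground state of $\cL_0=-\p_x^2+c+|\gamma|\vp^{d-1}$, with eigenvalue zero, and
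$$
\cL=\cL_0+(d-1)|\gamma|\vp^{d-1}\ge\cL_0 .
$$
Thus $\mu_*\ge0$, and Theorem \ref{t2}(a) applies.
\end{proof}

For $f(u)=-u^3$, the waves with $a=0$ are, up to translation,
$$
\vp(x)=\sqrt2\,\kappa\lambda\operatorname{sn}(\lambda x;\kappa),\qquad c=-(1+\kappa^2)\lambda^2,\qquad \lambda>0,\quad 0<\kappa<1 .
$$
These are the waves of \cite[Section 5]{HSS}. They have no unstable mode, whatever the longitudinal and transverse periods of the perturbation. Every periodic wave of the same equation with $a\ne0$ has one, however small $|a|$ is.

\end{document}
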